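\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier multipliers on rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be rearrangement invariant spaces on $\rr^d$ or $\TT^d$, and let $1<p\le 2$. We prove that every Fourier multiplier of $L^p$ maps $X$ into $Y$ if and only if $(X,Y)$ is an interpolation pair for $(L^p,L^{p'})$. We also prove that for $p\neq 2$ the nontrivial spaces of multipliers from $L^{p,t}$ to $L^{p,s}$ are pairwise distinct, except for the identification given by duality. The same holds for $p=2$ when $s\le t$. This settles the case of equal differences $1/s-1/t$, which is not covered by the theorem of Hare and Sato. In particular, the multiplier algebra of $L^{p,q}$ determines $(p,q)$ up to conjugation.
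\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $G$ be $\rr^d$ or $\TT^d$, where $\TT=\rr/\zz$. By an r.i.\ space we mean a rearrangement invariant Banach function space on $G$ in the sense of \cite{BS}, so that the Fatou property is included. For r.i.\ spaces $X,Y$ and a distribution $K$ on $G$ put
\[
\|K\|_{X\to Y}:=\sup\big\{\|K*f\|_Y: f\in C_c^\infty(G),\ \|f\|_X\le 1\big\},
\]
and let $M(X,Y)$ be the space of all $K$ for which this is finite. Thus we identify a Fourier multiplier with its kernel. For $1<p<\infty$ and $1\le t,s\le\infty$ we abbreviate
\[
M_p:=M(L^p,L^p),\qquad M(p;t,s):=M(L^{p,t},L^{p,s}).
\]
Duality gives
\begin{equation}\label{dual}
M_p=M_{p'},\qquad M(p;t,s)=M(p';s',t').
\end{equation}
Hence a multiplier of $L^p$ is bounded on every interpolation space between $L^p$ and $L^{p'}$.

We are concerned with two questions. Does translation invariance force a multiplier of $L^p$ to satisfy any other rearrangement invariant estimate? Are there coincidences among the spaces $M(p;t,s)$ other than \eqref{dual}? The basic results are the following. The first is classical, and the second is due to Zafran \cite{Za}. Cowling and Fournier \cite{CF} proved both on all infinite locally compact groups.

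\begin{oldthm}\label{thmA}
Let $1<p<2$.
\begin{enumerate}
\item $M_p\subset M_q$ only if $p\le q\le p'$.
\item $M_p\neq M(p;p,\infty)$.
\end{enumerate}
\end{oldthm}

More on convolution operators in the Lorentz scale can be found in \cite{CF,Sh}, and for first index at most one in \cite{Co,CS}. On $\rr^d$ the space $M(p;t,s)$ is trivial when $s<t$, but on compact groups it is not. Hare and Sato \cite{HS} studied when these spaces are distinct, and obtained the following result on the circle.

\begin{oldthm}\label{thmB}
Let $s<t$ and $s_1<t_1$. Then $M(p;t,s)\ne M(p_1;t_1,s_1)$ if $p_1\notin\{p,p'\}$, or if
\[
1/s-1/t\neq 1/s_1-1/t_1 .
\]
\end{oldthm}

See \cite{HM} for an extension to Lorentz--Zygmund spaces. Theorem \ref{thmB} does not separate spaces with the same difference $1/s-1/t$. To our knowledge their classification has remained open, as has the first question for general r.i.\ spaces.\\

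Our first theorem answers the first question completely. We call $(X,Y)$ an \emph{interpolation pair} for $(L^p,L^{p'})$ if $X\subset L^p+L^{p'}$ and every linear operator on $L^p+L^{p'}$ that is bounded on both $L^p$ and $L^{p'}$ is bounded from $X$ to $Y$. Let
\[
\Phi(u):=\min(u^p,u^{p'}),\qquad u\ge 0.
\]

\begin{theorem}\label{main1}
Let $1<p\le 2$ and let $X,Y$ be r.i.\ spaces on $G$. The following are equivalent.
\begin{enumerate}
\item $M_p\subset M(X,Y)$.
\item There is a constant $C$ such that $\|g\|_Y\le C\|f\|_X$ whenever $f\in X$, $g$ is measurable, and
\begin{equation}\label{modular}
\int_G\Phi(|g|/\lambda)\le\int_G\Phi(|f|/\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
\item $(X,Y)$ is an interpolation pair for $(L^p,L^{p'})$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is a form of Sparr's theorem \cite{Sp}. What is new is that convolution operators suffice to test these conditions. Theorem \ref{thmA}\,(1) is the case $X=Y=L^q$. For the related problem of mapping r.i.\ spaces by the Fourier transform itself, see \cite{JT,KRS}.

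Our second theorem classifies the Lorentz multiplier spaces.

\begin{theorem}\label{main2}
Let $1<p,p_1<\infty$ and $1\le t,s,t_1,s_1\le\infty$. If $G=\rr^d$, assume $t\le s$ and $t_1\le s_1$. If $p=p_1=2$, assume $s\le t$ and $s_1\le t_1$. Then
\[
M(p;t,s)=M(p_1;t_1,s_1)
\]
if and only if $(p_1,t_1,s_1)$ equals $(p,t,s)$ or $(p',s',t')$.
\end{theorem}

This contains Theorem \ref{thmA}\,(2), now for all $p\ne2$, and removes the condition on the differences from Theorem \ref{thmB}. Some restriction is needed at $p=2$, because $M(2;t,s)=M_2$ whenever $t\le 2\le s$. We do not classify the spaces $M(2;t,s)$ with $t<s$. The case $s=t$ is subject to no restriction.

\begin{corollary}
Let $1<p,p_1<\infty$ and $1\le q,q_1\le\infty$. The spaces $L^{p,q}(G)$ and $L^{p_1,q_1}(G)$ have the same Fourier multipliers if and only if $(p_1,q_1)$ equals $(p,q)$ or $(p',q')$.
\end{corollary}

Theorem \ref{main1} rests on a single family of multipliers. Its $k$th frequency block spreads a suitable function over a set $2^k$ times larger, and concentrates another one on a set $2^k$ times smaller. The blocks are built from Rudin--Shapiro measures, which are also the main tool in \cite{CF}. We sum them without loss by testing on atoms, with one $L^2$ estimate for each block, and then interpolating. This scheme is due to Fefferman and Stein \cite{FS}, and was developed in the $L^p(\ell^q)$ setting by Seeger \cite{Se} and Park \cite{Pa}. A matching argument then shows that these two moves turn a rearrangement of $f$ into any $g$ allowed by \eqref{modular}.

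Theorem \ref{main2} requires two more examples when $p\ne2$. An oscillating kernel of weak type $(p,p)$ detects $s$, and a Riesz product detects $t$. For $p=2$ we use a random multiplier.\\

{\bf Basic setting:} We give the proofs for $d=1$, which suffices for the following reasons. In the proof of Theorem \ref{main1} one only has to replace each kernel $K$ by $K\otimes\delta_0$ and each test function $F$ by $F\otimes\chi_{[0,1)^{d-1}}$. For Theorem \ref{main2} on $\TT^d$, the kernel $K\otimes1$ has the same norms as $K$.

On $\rr$ our examples are integrable and compactly supported, and $K\otimes\delta_0$ has the same Lorentz multiplier norms as $K$. Indeed, let $f=\sum_if_i\otimes\chi_{Q_i}$ be a finite sum, with $f_i\in C_c(\rr)$ and disjoint cubes $Q_i$ of equal measure $\eta$. Put $F=\sum_if_i(\cdot-x_i)$ with the points $x_i$ far apart. Then the distribution functions of $f$ and $(K\otimes\delta_0)*f$ are $\eta$ times those of $F$ and $K*F$. Every test function is a uniform limit of such sums with bounded supports.\\

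Section \ref{prelim} collects general facts, and Section \ref{key} contains the key lemma. Theorem \ref{main1} is proved in Section \ref{pf1}. The examples are constructed in Section \ref{examples} and combined in Section \ref{pf2}.\\

{\bf Notations:} We write $e(x)=e^{2\pi ix}$, $x_+=\max(x,0)$ and $\zz_P=\zz/P\zz$. Discrete groups carry counting measure, and $|E|$ is the measure of $E$. The symbol $\EE$ denotes the average over independent signs. Constants implicit in $\lesssim$ and $\approx$ may depend on the exponents and on $X,Y$, but never on the parameters of a construction.

\section{Preliminaries}\label{prelim}

\subsection{Multiplier spaces}
The norm $\|K\|_{X\to Y}$ is the supremum of $|K*f*g(0)|$ over test functions $f,g$ in the unit balls of $X$ and of the associate space $Y'$. This gives \eqref{dual}.

If $K_n$ is a Cauchy sequence in $M(X,Y)$ and $f$ is a test function, then all derivatives of $K_n*f$ converge in $L^1_{\rm loc}$. So $K_n$ converges as a distribution. It follows that $M(X,Y)$ is a Banach space, continuously embedded in the distributions. By the closed graph theorem, \emph{an inclusion between two multiplier spaces implies the corresponding norm inequality}.

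If $K$ is a finite measure, then $\|K*f\|_Y\le\|K\|_{X\to Y}\|f\|_X$ for all $f\in X$, by truncation, mollification and the Fatou property.

If $K\in L^1(\rr)$ is supported in $[-1,1]$, its periodization acts on a periodic function $f$ as $K*(f\chi_{[-1,2]})$ on $[0,1]$. Hence it inherits, up to constants, all bounds for $K$ between Lorentz spaces. We denote it by the same letter.

\subsection{Lorentz spaces and transference}
Let $1<p<\infty$. We use the standard equivalence
\begin{equation}\label{lorentz}
\|f\|_{p,t}\approx\big\|\big\{2^n\,|\{|f|>2^n\}|^{1/p}\big\}_{n\in\zz}\big\|_{\ell^t}.
\end{equation}
In particular, if $J\subset\zz$ is finite and nonempty, and the sets $E_j$ are disjoint with $|E_j|\approx2^j\alpha$, then
\begin{equation}\label{levels}
\Big\|\sum_{j\in J}2^{-j/p}\chi_{E_j}\Big\|_{p,t}\approx\alpha^{1/p}|J|^{1/t}.
\end{equation}
Once $p$ is fixed, we always write
\[
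a=1/t,\qquad b=1/s,\qquad \|K\|_{a,b}:=\|K\|_{L^{p,t}\to L^{p,s}}.
\]
A point $(a,b)\in[0,1]^2$ is \emph{admissible} if $G=\TT$, or if $G=\rr$ and $b\le a$.

Let $(\Gamma,G)=(\zz,\rr)$ and $h>0$, or let $(\Gamma,G)=(\zz_P,\TT)$ and $h=1/P$. Put $\phi_h=(4/h)\chi_{[0,h/4)}$. For a function $f$ on $G$ define $f_x(n):=\phi_h*f(x+nh)$, $n\in\Gamma$. Interpolation between the obvious $L^1$ and $L^\infty$ bounds gives the sampling inequality
\begin{equation}\label{sampling}
\|f_x\|_{\ell^{p,t}(\Gamma)}\lesssim h^{-1/p}\|f\|_{p,t}\qquad\text{uniformly in }x.
\end{equation}
For finitely supported sequences $\kappa$ and $u$ on $\Gamma$ let
\[
\kappa^h:=\phi_h*\phi_h*\sum_n\kappa(n)\delta_{nh},\qquad S_hu:=\sum_nu(n)\chi_{[nh,(n+1)h)} .
\]
Then
\begin{equation}\label{step}
\kappa^h*S_hu=\kappa*u(n)\qquad\text{on }\big[(n+\tfrac12)h,(n+1)h\big).
\end{equation}

\begin{lemma}\label{transfer}
We have $\|\kappa^h\|_{a,b}\approx\|\kappa\|_{\ell^{p,t}\to\ell^{p,s}}$.
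\end{lemma}

\begin{proof}
The lower bound follows from \eqref{step}. For the upper bound, write $\kappa^h*f*g(0)=\int_0^h\kappa*f_x*g_{-x}(0)\,dx$ and apply \eqref{sampling} in $L^{p,t}$ and in $L^{p',s'}$.
\end{proof}

\subsection{Changing the second indices}

\begin{lemma}\label{change}
Let $1<p<\infty$, $N\ge1$ and $a_0,b_0,a,b\in[0,1]$. Suppose that $\|K\|_{a_0,b_0}\le1$ and $\|K\|_1\le2^N$. If $b\le a$, or if $G=\TT$ and $\|K\|_\infty\le2^N$, then
\[
\|K\|_{a,b}\lesssim N^{(a_0-a)_++(b-b_0)_+}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{p,t}=1$ and put
\[
x_n=2^n|\{|f|>2^n\}|^{1/p},\qquad y_m=2^m|\{|K*f|>3\cdot2^m\}|^{1/p}.
\]
Let $L=\lceil2p'N\rceil$, $I_j=[jL,(j+1)L)\cap\zz$ and $I_j^*=I_{j-1}\cup I_j\cup I_{j+1}$. For fixed $j$ split $f=f^-+f^0+f^+$, where $f^-$ is the part with $|f|\le2^{(j-1)L}$ and $f^+$ is the part with $|f|>2^{(j+2)L}$. If $m\in I_j$, then $|K*f^-|\le2^m$. Hence $y_m\le y_m^0+y_m^+$, where $y_m^0=2^m|\{|K*f^0|>2^m\}|^{1/p}$ and $y_m^+$ is defined likewise from $f^+$.

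By Chebyshev's inequality,
\[
(y_m^+)^p\le2^{N+m(p-1)}\|f^+\|_1\le2^{N+1}\sum_{n\ge m+L}2^{-(n-m)(p-1)}x_n^p.
\]
Since $L(p-1)\ge2N$, this gives
\begin{equation}\label{high}
y_m^+\lesssim2^{-N/p}\sum_{l\ge0}2^{-l/p'}x_{m+L+l}.
\end{equation}
By \eqref{lorentz}, $\|f^0\|_{p,1/a_0}\lesssim\|x\|_{\ell^{1/a_0}(I_j^*)}$. The hypothesis and H\"older's inequality on $I_j$ and $I_j^*$ yield
\begin{equation}\label{middle}
\|y^0\|_{\ell^s(I_j)}\lesssim N^{(a_0-a)_++(b-b_0)_+}\|x\|_{\ell^t(I_j^*)}.
\end{equation}

If $t\le s$, we conclude by taking $\ell^s$ norms in \eqref{high} and \eqref{middle}. In the other case $y_m\le2^m$ for all $m$, and $\|K*f\|_\infty\lesssim2^N$. So only the indices $0\le m\le N+O(1)$ need attention. They meet boundedly many blocks $I_j$, and \eqref{high} contributes $O(N2^{-N/p})$ in total.
\end{proof}

\section{The Key Lemma}\label{key}

In this section $G=\rr$, $1<p\le2$ and $h>0$. Let $r_j=\pm1$ be the Rudin--Shapiro signs \cite{Ru}, which satisfy $|\sum_{0\le j<2^k}r_je(j\theta)|\le2^{(k+1)/2}$ for all $k\ge0$ and $\theta\in\rr$. Put
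\[
h_k=2^{-k}h,\qquad\psi=\chi_{[0,2)}-\chi_{[2,4)},\qquad\psi_k=h_k^{-1}\psi(\cdot/h_k),
\]
and define
\begin{equation}\label{defK}
A_k:=\sum_{0\le j<2^k}r_j\,\psi_k(\cdot-5jh_k),\qquad K_\eps:=\sum_{k=0}^N\eps_k2^{-k/p}A_k .
\end{equation}
Each $A_k$ is supported in $[0,5h]$, has $\|A_k\|_1=4\cdot2^k$ and $\|A_k\|_\infty=h_k^{-1}$, and satisfies
\begin{equation}\label{Ahat}
|\wh{A_k}(\xi)|\lesssim2^{k/2}\min\big(|h_k\xi|,|h_k\xi|^{-1}\big).
\end{equation}

\begin{lemma}\label{bound}
If $|\eps_k|\le1$ for all $k$, then
\[
\|K_\eps\|_{L^p\to L^p}\lesssim1,\qquad\|K_\eps\|_{L^p\to L^2}\lesssim h^{1/2-1/p}.
\]
\end{lemma}

\begin{proof}
By \eqref{Ahat}, $|\wh{K_\eps}(\xi)|\lesssim|h\xi|^{1/2-1/p}$. So the second bound follows from the Hardy--Littlewood--Sobolev inequality, or from Plancherel's theorem if $p=2$.

For the first bound consider $K^z=\sum_k\eps_k2^{-kz}A_k$. When $\operatorname{Re}z=1/2$, \eqref{Ahat} gives $\|K^z\|_{L^2\to L^2}\lesssim1$. Now let $f$ be an $H^1$ atom: it has mean zero, is supported in an interval of length $\ell$, and $\|f\|_2\le\ell^{-1/2}$. If $h_k\ge\ell$, we use that $\psi$ has bounded variation to get
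\[
2^{-k}\|A_k*f\|_1\le\|\psi_k*f\|_1\lesssim\ell/h_k .
\]
If $h_k<\ell$, we use that $A_k*f$ is supported in an interval of length $\ell+5h$. The Cauchy--Schwarz inequality and \eqref{Ahat} give
\[
2^{-k}\|A_k*f\|_1\lesssim(\ell+h)^{1/2}2^{-k/2}\ell^{-1/2}\le2^{-k/2}+(h_k/\ell)^{1/2}.
\]
These bounds sum to $O(1)$. Thus convolution with $K^z$ is uniformly bounded from $H^1$ to $L^1$ when $\operatorname{Re}z=1$. Analytic interpolation between $H^1\to L^1$ and $L^2\to L^2$ \cite{FS} gives the bound on $L^p$ at $z=1/p$.
\end{proof}

A \emph{move} is a triple $(x,\alpha,k)$ with $x,\alpha>0$ and $k\in\zz$. Its \emph{outcome} is the pair $(y,\beta)$ given by
\[
\beta=2^k\alpha,\qquad y=\begin{cases}2^{-k/p}x,&k\ge0,\\2^{-k/p'}x,&k\le0.\end{cases}
\]
We think of it as changing a function of height $x$ on a set of measure $\alpha$ into one of height $y$ on a set of measure $\beta$. The key lemma says that the kernels $K_\eps$ carry out any finite list of moves simultaneously.

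\begin{lemma}\label{moves}
Let $(x_i,\alpha_i,k_i)$ be finitely many moves with outcomes $(y_i,\beta_i)$. Suppose that $|k_i|\le N$ and that each $\max(\alpha_i,\beta_i)$ is an integer multiple of $h$. Put $L=11\sum_i\max(\alpha_i,\beta_i)$. Then there are a function $F$, disjoint sets $E_i$ with $|E_i|=\alpha_i$, and disjoint sets $H_i$ with $|H_i|=\beta_i$, such that
\[
|F|=\sum_ix_i\chi_{E_i},\qquad\EE|K_\eps*F|\ge\sum_iy_i\chi_{H_i}.
\]
Moreover, $F$ and all $K_\eps*F$ are supported in $[0,L]$. In particular, the statement also holds on $\TT$ if $L\le1$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $u_k=\chi_{[0,h_k)}$ and $v_k=\sum_{0\le j<2^k}r_ju_k(\cdot+5jh_k)$. Then $|v_k|$ is the indicator of a set of measure $h$. The function $\psi_k*u_k$ is supported in $[0,5h_k]$ and equals $1$ on $[h_k,2h_k]$. Therefore
\begin{align*}
|2^{-k/p}A_k*u_k|&=2^{-k/p}&&\text{on a set of measure }h,\\
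2^{-k/p}A_k*v_k&=2^{k/p'}&&\text{on }[h_k,2h_k].
\end{align*}
The functions $u_k$, $v_k$ and their convolutions with every $A_l$ are supported in $[-5h,6h]$.

For each $i$ take $\beta_i/h$ copies of $x_iu_{k_i}$ if $k_i\ge0$, and $\alpha_i/h$ copies of $x_iv_{|k_i|}$ if $k_i<0$. Translate the copies so that the corresponding translates of $[-5h,6h]$ tile $[0,L]$, and let $F$ be their sum. Different copies do not interact. The lemma now follows from the pointwise inequality $\EE|K_\eps*F|\ge\max_k|2^{-k/p}A_k*F|$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{pf1}

By \eqref{dual}, (3) implies (1).

Assume (2). If some $f\in X$ had $\int\Phi(|f|)=\infty$, then \eqref{modular} would hold for every $g$, which is impossible. Hence $X\subset L^p+L^{p'}$. Let $S$ have norm at most one on $L^p$ and on $L^{p'}$. Write $f=f_1+f_2$ with $f_1=f\chi_{\{|f|>\lambda\}}$. Then
\[
\int\Phi\Big(\frac{|Sf|}{2\lambda}\Big)\le\lambda^{-p}\|Sf_1\|_p^p+\lambda^{-p'}\|Sf_2\|_{p'}^{p'}\le\int\Phi\Big(\frac{|f|}\lambda\Big).
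\]
So $\|Sf\|_Y\le2C\|f\|_X$, which is (3).

It remains to show that (1) implies (2). Let $f,g$ satisfy \eqref{modular}.

{\bf Step 1.} By the Fatou property, it is enough to prove $\|g_0\|_Y\lesssim\|f\|_X$ for functions $0\le g_0\le|g|$ whose nonzero values are $2^m$, with $m$ in a finite set $\Lambda\subset\zz$, taken on sets of finite measure $\beta_m$. Round $|f|$ down to powers of two and use monotone convergence. This gives a function $0\le f_0\le|f|$, with finitely many nonzero values $2^n$ taken on sets of finite measure $\alpha_n$, such that
\begin{equation}\label{discrete}
\sum_m\beta_m\Phi(2^{m-l})\le2^{p'+1}\Big(\sum_{n\ge l}\alpha_n2^{(n-l)p}+\sum_{n\le l}\alpha_n2^{(n-l)p'}\Big),\qquad l\in\Lambda.
\end{equation}

{\bf Step 2.} We split $\Lambda$ according to the larger term on the right, a device familiar from the theory of Calder\'on couples \cite{AC}. Let $\Lambda_1$ consist of those $l$ for which the first sum is at least the second, and let $\Lambda_2=\Lambda\setminus\Lambda_1$. With $c=2^{-p'-2}$, \eqref{discrete} implies
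\begin{align*}
c\sum_{m\in\Lambda_1,\,m\ge l}\beta_m2^{mp}&\le\sum_{n\ge l}\alpha_n2^{np},\qquad l\in\Lambda_1,\\
c\sum_{m\in\Lambda_2,\,m\le l}\beta_m2^{mp'}&\le\sum_{n\le l}\alpha_n2^{np'},\qquad l\in\Lambda_2.
\end{align*}
Run through $\Lambda_1$ in decreasing order, and allot to each $m$ the amount $c\beta_m2^{mp}$ from the unused parts of the masses $\alpha_n2^{np}$, $n\ge m$. The first inequality says that enough is always left. Starting afresh, do the same for $\Lambda_2$ in increasing order, with $p'$ and $n\le m$. We obtain numbers $\alpha_{n,m}\ge0$ with $\sum_m\alpha_{n,m}\le2\alpha_n$ and
\begin{equation}\label{matching}
c\beta_m=\begin{cases}\sum_{n\ge m}\alpha_{n,m}2^{(n-m)p},&m\in\Lambda_1,\\[2pt]
\sum_{n\le m}\alpha_{n,m}2^{(n-m)p'},&m\in\Lambda_2.\end{cases}
\end{equation}
The numbers $\alpha_{n,m}$ that do not occur in \eqref{matching} are zero.

{\bf Step 3.} To each pair $(n,m)$ with $\alpha_{n,m}>0$ we attach the move $(2^n,\alpha,k)$, where $\alpha$ is a dyadic rational in $[\alpha_{n,m}/100,\alpha_{n,m}/50]$ and
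\[
k=\lceil(n-m)p\rceil\ \text{ if }m\in\Lambda_1,\qquad k=\lceil(n-m)p'\rceil\ \text{ if }m\in\Lambda_2.
\]
Its outcome has height at least $2^{m-1}$. By \eqref{matching}, for each fixed $m$ the outcomes have total measure between $c\beta_m/100$ and $c\beta_m/25$.

Lemma \ref{moves} applies if $N$ is large and $h$ is a small power of two. On $\TT$ we have $\sum\alpha_n\le1$ and $\sum\beta_m\le1$, so $L\le22/25$. The resulting function $F$ has modulus $2^n$ on a set of measure at most $\alpha_n$, and hence $\|F\|_X\le\|f\|_X$. Also, $g_0$ is a sum of $\lceil100/c\rceil$ functions, each of whose decreasing rearrangements is at most that of $2\,\EE|K_\eps*F|$. Therefore
\[
\|g_0\|_Y\lesssim\big\|\EE|K_\eps*F|\big\|_Y\le\max_\eps\|K_\eps\|_{X\to Y}\,\|f\|_X .
\]
By (1), the closed graph theorem and Lemma \ref{bound}, the maximum is $O(1)$. This proves (2).\qed

\section{Construction of examples}\label{examples}

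A \emph{family} is a sequence of finite sets $\mathcal K_N$ of kernels. We say that it has \emph{exponent} $\sigma(a,b)$ if
\[
\max_{K\in\mathcal K_N}\|K\|_{a,b}=N^{\sigma(a,b)+o(1)}\qquad(N\to\infty)
\]
at every admissible point under consideration.

\subsection{Multipliers of strong type}

\begin{proposition}\label{strong}
On $\rr$, for $1<p\le2$, there is a family with exponent $(1/p-a)_++(b-1/p)_+$. On $\TT$, for $1<p<2$, there is a family with exponent $(1/p-a)_+$.
\end{proposition}

\begin{proof}
Take the kernels $K_\eps$ in \eqref{defK}, with $\eps_k=\pm1$ and $h=1/(11N)$. Their $L^1$ and $L^\infty$ norms are $2^{O(N)}$.

On $\rr$ the upper bound follows from Lemmas \ref{bound} and \ref{change} with $a_0=b_0=1/p$. On $\TT$, let $\eta>0$. Lemma \ref{bound} and H\"older's inequality give $\|K_\eps\|_{L^p\to L^r}\lesssim N^\eta$ for some $r>p$. Since $L^r(\TT)\subset L^{p,1}(\TT)$, we may apply Lemma \ref{change} with $(a_0,b_0)=(1/p,1)$, at the cost of a factor $O_\eta(N^\eta)$.

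For the lower bounds use Lemma \ref{moves} and \eqref{levels}. The single move $(1,h,0)$ shows that $\max_\eps\|K_\eps\|_{a,b}\gtrsim1$. The moves $(2^{k/p},2^{-k}h,k)$, $1\le k\le N$, have $L=1$ and all have outcome $(1,h)$. They give the lower bound $N^{1/p-a}$ on both groups. On $\rr$, the moves $(1,h,k)$, $1\le k\le N$, give $N^{b-1/p}$. This suffices, because for $b\le a$ at most one of the numbers $1/p-a$ and $b-1/p$ is positive.
\end{proof}

\subsection{Multipliers of weak type}
Let $1<p<2$ and $\gamma=1/p-1/2$. On $\zz$ define
\[
\kappa_k(n)=2^{-k/p}e(2^{-k}n^2)\chi_{[2^{k-1},2^k)}(n),\qquad\kappa^{(N)}=\sum_{k=1}^N\kappa_k .
\]
The next proof follows the $L^2$ method for weak type bounds of Fefferman \cite{Fe} and Christ \cite{Ch}.

\begin{lemma}\label{weaklemma}
We have $\|\kappa^{(N)}\|_{\ell^p\to\ell^{p,\infty}}\lesssim1$.
\end{lemma}

\begin{proof}
Van der Corput's second derivative test \cite[Chapter V]{Zy} states that
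\[
\Big|\sum_{n\in I}e(\lambda n^2+\theta n)\Big|\lesssim|I||\lambda|^{1/2}+|\lambda|^{-1/2}
\]
for intervals $I\subset\zz$ and real $\theta$ and $\lambda\ne0$. Hence $\|\wh{\kappa_k}\|_\infty\lesssim2^{-k\gamma}$, and for $j<k$,
\begin{equation}\label{corr}
\Big|\sum_n\kappa_k(x+n)\overline{\kappa_j(n)}\Big|\lesssim2^{-(j+k)/p}\,2^{j/2}\chi_{\{|x|\le2^k\}} .
\end{equation}

By homogeneity it suffices to show $|\{|\kappa^{(N)}*f|>1\}|\lesssim\|f\|_p^p$ for finitely supported $f$. Call $x$ \emph{$k$-good} if $\sum_{|y-x|\le2^k}|f(y)|^p\le2^k$. If $x$ is not $k$-good, then $x+\operatorname{supp}\kappa_k$ lies in the set $\Omega$ where the Hardy--Littlewood maximal function of $|f|^p$ exceeds $1/5$. This set has measure $O(\|f\|_p^p)$.

For $l\ge0$ let $f_{k,l}$ be the restriction of $f$ to the $k$-good points where $2^{k-l-1}<|f|^p\le2^{k-l}$, and let $u_{k,l}=\kappa_k*f_{k,l}$. Outside $\Omega$ we have $\kappa^{(N)}*f=\sum_l\sum_ku_{k,l}$. For fixed $l$ the functions $f_{k,l}$ have disjoint supports, and
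\begin{equation}\label{diag}
\|u_{k,l}\|_2^2\lesssim2^{-2k\gamma}\|f_{k,l}\|_2^2\le2^{-2\gamma l}\|f_{k,l}\|_p^p .
\end{equation}
Moreover $|f_{j,l}|\lesssim2^{-(j-l)/p'}|f_{j,l}|^p$. So for $j<k$, \eqref{corr} and the definition of $k$-good points give
\begin{align}
|\langle u_{k,l},u_{j,l}\rangle|&\lesssim2^{-j/2-k+2l/p'}\sum_x|f_{k,l}(x)|^p\sum_{|y-x|\le2^k}|f(y)|^p\nonumber\\
&\le2^{-j/2+l}\|f_{k,l}\|_p^p .\label{offdiag}
\end{align}
For the terms with $k\le4l$ we use the Cauchy--Schwarz inequality and \eqref{diag}. For those with $k>4l$ we expand the square and use \eqref{diag} and \eqref{offdiag}. The result is
\[
\Big\|\sum_ku_{k,l}\Big\|_2^2\lesssim\big((1+l)2^{-2\gamma l}+2^{-l}\big)\|f\|_p^p .
\]
The square roots are summable in $l$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{weak}
Let $1<p<2$. On both $\rr$ and $\TT$ there is a family with exponent $(1/p-a)_++b$.
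\end{proposition}

\begin{proof}
Take the kernel $(\kappa^{(N)})^h$ with $h=2^{-2N-1}$. The upper bound follows from Lemmas \ref{weaklemma}, \ref{transfer} and \ref{change}, with $(a_0,b_0)=(1/p,0)$.

For the lower bound use \eqref{step} and \eqref{levels}. The sequence $u=\delta_0$ gives $N^b$. Next let $u(2^Nn)=2^{-j/p}$ for $2^{j-1}\le n<2^j$, $1\le j\le N$, and let $u=0$ elsewhere. Then $\|u\|_{p,t}\approx N^a$. The translates of $\kappa^{(N)}$ in $\kappa^{(N)}*u$ have disjoint supports. So for $2\le m\le N$ we have $|\kappa^{(N)}*u|=2^{-m/p}$ at exactly $(m-1)2^{m-2}$ points. Thus $\|\kappa^{(N)}*u\|_{p,s}\gtrsim N^{1/p+b}$. All the corresponding functions on $\rr$ are supported in $[0,1]$, so both tests apply on $\TT$ as well.
\end{proof}

\subsection{Riesz products}
For $0\le\rho\le1/2$ let $\sigma_\rho=\delta_0+\rho(\delta_1+\delta_{-1})$, a positive definite sequence on $\zz$. We tensorize a one-variable inequality, as in Bonami's work on hypercontractivity \cite{Bon}.

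\begin{lemma}\label{riesz}
For $1<q<2$ there is $C_q>0$ such that, on $\zz^n$,
\[
\|\sigma_{\rho_1}\otimes\dots\otimes\sigma_{\rho_n}\|_{\ell^q\to\ell^{q'}}\le\exp\Big(C_q\sum_i\rho_i^{q'}\Big).
\]
\end{lemma}

\begin{proof}
Since $q\le q'$, Minkowski's inequality reduces the claim to $n=1$. As $\sigma_\rho$ is nonnegative and positive definite, its norm is the supremum of $\langle\sigma_\rho*f,f\rangle$ over $f\ge0$ with $\|f\|_q=1$. We may assume $f(0)=\max f$, and we write $f(0)^q=1-\eta$. Then $\|f\|_2^2\le f(0)^{2-q}\le1-(2/q-1)\eta$, and
\[
\sum_jf(j)f(j+1)\le2\|f\|_2\|f\chi_{\{j\ne0\}}\|_2\le2\eta^{1/q}.
\]
By Young's inequality,
\[
\langle\sigma_\rho*f,f\rangle\le1-(2/q-1)\eta+4\rho\eta^{1/q}\le1+C_q\rho^{q'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{coherent}
Let $1<p<2$ and $N\ge1$. There are $V\in L^2(\TT)$ and $F\in L^\infty(\TT)$ such that
\[
\|V\|_{L^{p,1}\to L^2}\lesssim1,\qquad\|V*F\|_1\gtrsim N,\qquad\|F\|_{p,t}\approx N^{1/t}\quad(1\le t\le\infty).
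\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $\eta>0$ so small that $1/q_\pm=1/p\pm\eta$ defines exponents $q_\pm\in(1,2)$, and put $c=\exp(-\max C_{q_\pm})$. Choose integers $L_1\ge q_+'$ and $L_{k+1}>\sum_{i\le k}2^{L_i}L_i$, and let $\mu_k=2^{L_k}$ and $n=\mu_1+\dots+\mu_N$. Divide the coordinates of $\zz^n$ into blocks of sizes $\mu_1,\dots,\mu_N$. Let $w$ be the tensor product of the sequences $\sigma_\rho$, where $\rho=c\mu_k^{-1/p'}$ in the $k$th block. We claim that
\begin{equation}\label{rwt}
\langle w*\chi_E,\chi_E\rangle\lesssim|E|^{2/p}\qquad\text{for finite }E\subset\zz^n .
\end{equation}

For $\mathbf j=(j_1,\dots,j_N)$ with $0\le j_k\le\mu_k$, let $\Sigma_{\mathbf j}$ be the set of points of $\{-1,0,1\}^n$ with exactly $j_k$ nonzero coordinates in the $k$th block, for each $k$. Put $R_{\mathbf j}=\prod_k\mu_k^{j_k}$. These numbers are distinct powers of two, and
\[
w=\sum_{\mathbf j}c^{|\mathbf j|}R_{\mathbf j}^{-1/p'}\chi_{\Sigma_{\mathbf j}},\qquad|\mathbf j|=j_1+\dots+j_N .
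\]
For $q=q_\pm$, the function $R_{\mathbf j}^{-1/q'}\chi_{\Sigma_{\mathbf j}}$ is dominated by the tensor product with $\rho=\mu_k^{-1/q'}$ in the blocks where $j_k>0$ and $\rho=0$ in the others. By Lemma \ref{riesz} its $\ell^q\to\ell^{q'}$ norm is at most $c^{-|\mathbf j|}$. Choosing the better exponent for each $\mathbf j$, as in Bourgain's summation argument \cite{Bou}, we get
\[
\langle w*\chi_E,\chi_E\rangle\le|E|^{2/p}\sum_{\mathbf j}\min\big(|E|^2/R_{\mathbf j},\,R_{\mathbf j}/|E|^2\big)^\eta\lesssim|E|^{2/p}.
\]

{\bf Step 2.} Let $D=4n$ and $P=D^n$, and define $\pi:\zz^n\to\zz_P$ by $\pi(z)=\sum_iz_iD^{i-1}$. This homomorphism is injective on $\{-1,0,1\}^n$ and bijective on $B=\{0,\dots,D-1\}^n$. Let $v$ be the image of $w$ under $\pi$. It is nonnegative and positive definite, and $v(0)=1$.

For $E\subset\zz_P$ and $\omega\in\zz_P$, the set $E_\omega=\{z\in B:\pi(z)+\omega\in E\}$ has $|E|$ elements, and
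\begin{align*}
\frac1P\sum_\omega\langle w*\chi_{E_\omega},\chi_{E_\omega}\rangle
&=\sum_zw(z)\frac{|B\cap(B+z)|}{P}\,|E\cap(E+\pi(z))|\\
&\ge\tfrac34\langle v*\chi_E,\chi_E\rangle .
\end{align*}
So $v$ also satisfies \eqref{rwt}. The seminorm $Q(f)=\langle v*f,f\rangle^{1/2}$ therefore obeys
\begin{equation}\label{Qupper}
Q(f)\le Q(|f|)\le\int_0^\infty Q(\chi_{\{|f|>\lambda\}})\,d\lambda\lesssim\|f\|_{\ell^{p,1}} .
\end{equation}

Let $u$ equal $\mu_k^{-1/p}$ at the images of the $\mu_k$ standard basis vectors of the $k$th block, and zero elsewhere. Then $\|u\|_{p,t}\approx N^{1/t}$ by \eqref{levels}. Since $Q(\delta_0)=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Qlower}
Q(u)\ge\langle v*\delta_0,u\rangle=cN .
\end{equation}

{\bf Step 3.} Let $h=1/P$ and let $\nu=\sum_jv(j)\delta_{jh}$ on $\TT$, so that $\wh\nu\ge0$. Define $m\in\ell^2(\zz)$ by $m=h^{1/p-1/2}\,\wh\nu^{\,1/2}\,\wh{\phi_h}$. With the notation of \eqref{sampling},
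\[
\|m\wh f\|_{\ell^2}^2=h^{2/p-1}\langle\nu*\phi_h*f,\phi_h*f\rangle=h^{2/p-1}\int_0^hQ(f_x)^2\,dx .
\]
By \eqref{Qupper} and \eqref{sampling}, this is $O(\|f\|_{p,1}^2)$. For $F=h^{-1/p}S_hu$ we have $F_x=h^{-1/p}u$ when $h/4\le x<h$. So $\|m\wh F\|_{\ell^2}\gtrsim N$ by \eqref{Qlower}. By Khintchine's inequality there are signs $\eps_\xi$ such that the function $V$ with $\wh V(\xi)=\eps_\xi m(\xi)$ satisfies $\|V*F\|_1\gtrsim N$. The signs do not affect the bound from $L^{p,1}$ to $L^2$.
\end{proof}

\begin{proposition}\label{detect}
Let $1<p<2$, and let $(a,b)$ and $(a_1,b)$ be admissible with $a<a_1$. Then the norms $\|\cdot\|_{a,b}$ and $\|\cdot\|_{a_1,b}$ are not equivalent on integrable kernels of compact support.
\end{proposition}

\begin{proof}
We first find such kernels $W_N$ with
\begin{equation}\label{gap}
0<N^{1-a}\|W_N\|_{1,b}\lesssim\|W_N\|_{a,b}<\infty .
\end{equation}
On $\TT$ we take $W_N=V$ from Lemma \ref{coherent}, since $L^2\subset L^{p,s}\subset L^1$.

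On $\rr$ regard $V$ as a periodic function and $F$ as a function on $[0,1)$. Let $V_0=\zeta V$, where $\zeta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. If $f$ is supported in an interval $J$ of length one, then
\[
V_0*f(x)=\int_\rr\wh\zeta(\theta)e(\theta x)\int_JV(x-y)e(-\theta y)f(y)\,dy\,d\theta .
\]
The inner integral is a convolution on $\TT$, and $V_0*f$ is supported in an interval of length five. Hence $\|V_0*f\|_p\lesssim\|V_0*f\|_2\lesssim\|f\|_{p,1}$. Summing $p$th powers over the intervals $J=[j,j+1)$, we get $\|V_0*f\|_p^p\lesssim|E|$ whenever $|f|\le\chi_E$. Thus $\|V_0\|_{L^{p,1}\to L^p}\lesssim1$.

The function $V_0*F$ is supported in $[-2,3]$ and agrees with the periodic convolution on $[0,1]$. So $\|V_0*F\|_{p,\infty}\gtrsim N$. That is, $|V_0*F|\ge\lambda$ on a set $H$ with $\lambda|H|^{1/p}\gtrsim N$.

Choose an integer $R\ge1$ with $\|V_0\|_1\le2^R$, and put
\[
W_N=V_0*\sum_n\kappa^{(R)}(n)\delta_{5n}.
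\]
Lemma \ref{weaklemma}, applied on each coset of $5\zz$, shows that the discrete measure here is of weak type $(p,p)$ uniformly in $R$. So $\|W_N\|_{1,0}\lesssim1$. Since $\|W_N\|_1\le2^{2R}$, Lemma \ref{change} gives $\|W_N\|_{1,b}\lesssim R^b$. On the other hand, $|W_N*F|\ge\lambda|\kappa^{(R)}(n)|$ on $H+5n$. So $\|W_N*F\|_{p,s}\gtrsim NR^b$ by \eqref{levels}. This proves \eqref{gap}.

If $a_1=1$ we are done. Otherwise write $a_1=(1-\theta)a+\theta$ with $0<\theta<1$. Since $(L^{p,1/a},L^{p,1})_{\theta,1/a_1}=L^{p,1/a_1}$ \cite[Theorem 5.3.1]{BL}, we obtain
\[
\|W_N\|_{a_1,b}\lesssim\|W_N\|_{a,b}^{1-\theta}\|W_N\|_{1,b}^\theta\lesssim N^{-\theta(1-a)}\|W_N\|_{a,b}.\qedhere
\]
\end{proof}

\subsection{The case $p=2$ on the circle}

\begin{proposition}\label{two}
Let $p=2$ and $G=\TT$. In the region $a\le b$ there are families with exponents $b-a$ and $\max(1/2-a,\,b-1/2)$.
\end{proposition}

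\begin{proof}
By Lemma \ref{transfer} we may work on $\zz_P$ with $P=2^N$, $N$ large. The identity from $\ell^{2,t}(\zz_P)$ to $\ell^{2,s}(\zz_P)$ has norm $\approx N^{(b-a)_+}$, by H\"older's inequality and the example $f(n)=n^{-1/2}$. This gives the first family.

For the second we use an estimate of Rudelson and Vershynin \cite[Section 3]{RV}. Let $z_1,\dots,z_P\in\mathbb C^P$ have entries bounded by one, let $2\le r\le P$, and let $z^E$ denote the restriction of $z$ to $E$. Then, in the operator norm,
\[
\EE\sup_{|E|\le r}\Big\|\sum_i\eps_i\,z_i^E\otimes z_i^E\Big\|\lesssim\sqrt r\,(\log P)^2\sup_{|E|\le r}\Big\|\sum_iz_i^E\otimes z_i^E\Big\|^{1/2}.
\]
Apply this to the characters of $\zz_P$, with $r=2r_0$ and $r_0=\lfloor PN^{-8}\rfloor$. We obtain a unitary convolution operator $T$, with symbol $\pm1$, such that
\begin{equation}\label{rip}
|\langle Tf,g\rangle|\lesssim N^{-2}\|f\|_2\|g\|_2\qquad\text{if }|\operatorname{supp}f|,|\operatorname{supp}g|\le r_0 .
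\end{equation}

Write $f=f'+f''$, where $f'$ keeps the $r_0$ entries of largest modulus. Then
\begin{equation}\label{tail}
\|f''\|_2\lesssim(\log N)^{1/2}\|f\|_{2,\infty},\qquad\|f\|_2\lesssim N^{(1/2-a)_+}\|f\|_{2,t}.
\end{equation}
It follows that
\begin{align*}
|\langle Tf,g\rangle|&\lesssim N^{-2}\|f\|_2\|g\|_2+\|f''\|_2\|g\|_2+\|f\|_2\|g''\|_2\\
&\lesssim N^{\max(1/2-a,\,b-1/2)}(\log N)^{1/2}\|f\|_{2,t}\|g\|_{2,s'} .
\end{align*}

Conversely, let $f(n)=n^{-1/2}$ for $1\le n\le r_0$ and $f=0$ elsewhere. Then $\|Tf\|_2=\|f\|_2\approx N^{1/2}$ and $\|f\|_{2,t}\approx N^a$. By \eqref{rip}, $\|(Tf)'\|_2\lesssim N^{-2}\|f\|_2$. So \eqref{tail} forces $\|Tf\|_{2,\infty}\gtrsim(N/\log N)^{1/2}$. The exponent is therefore at least $1/2-a$, and by duality at least $b-1/2$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}

Sufficiency is \eqref{dual}. Suppose that $M(p;t,s)=M(p_1;t_1,s_1)$, so that the two norms are equivalent. By \eqref{dual} we may assume $p,p_1\le2$.

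Consider the kernels $A_N$ of \eqref{defK} with $h=1/11$, which do not depend on $p$. Lemma \ref{bound} gives $\|A_N\|_{L^p\to L^p}\lesssim2^{N/p}$. Lemma \ref{change} and the test function $\chi_{[0,h_N)}$ then give
\[
2^{N/p}\lesssim\|A_N\|_{L^{p,t}\to L^{p,s}}\lesssim N^22^{N/p}.
\]
The same holds for the second triple, and hence $p=p_1$. Put $a_1=1/t_1$ and $b_1=1/s_1$. Each family in Section \ref{examples} has the same exponent at $(a,b)$ as at $(a_1,b_1)$.

\subsection{The case $1<p<2$}
We first show that $b=b_1$. On $\TT$ this follows by subtracting the exponent in Proposition \ref{strong} from that in Proposition \ref{weak}.

On $\rr$ the same subtraction gives $\min(b,1/p)=\min(b_1,1/p)$. So either $b=b_1$, or both numbers are at least $1/p$. In the latter case $a,a_1\ge1/p$ by admissibility, and Proposition \ref{weak} gives $b=b_1$ again.

On either group, Proposition \ref{detect} now gives $a=a_1$.

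\subsection{The case $p=2$}
On $\rr$ the hypotheses say that $a=b$ and $a_1=b_1$. Proposition \ref{strong} gives $|a-1/2|=|a_1-1/2|$, as required.

On $\TT$, Proposition \ref{two} shows that the pairs $(1/2-a,\,b-1/2)$ and $(1/2-a_1,\,b_1-1/2)$ have the same sum and the same maximum. They therefore agree up to order. This means that $(a_1,b_1)$ equals $(a,b)$ or $(1-b,1-a)$.\qed

\begin{thebibliography}{99}

\bibitem{AC} J. Arazy and M. Cwikel, \emph{A new characterization of the interpolation spaces between $L^p$ and $L^q$}, Math. Scand. \textbf{55} (1984), 253--270.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

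\bibitem{Bou} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I \textbf{301} (1985), 499--502.

\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988), 19--42.

\bibitem{Co} L. Colzani, \emph{Translation invariant operators on Lorentz spaces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{14} (1987), 257--276.

\bibitem{CS} L. Colzani and P. Sj\"ogren, \emph{Translation-invariant operators on Lorentz spaces $L(1,q)$ with $0<q<1$}, Studia Math. \textbf{132} (1999), 101--124.

\bibitem{CF} M. G. Cowling and J. J. F. Fournier, \emph{Inclusions and noninclusion of spaces of convolution operators}, Trans. Amer. Math. Soc. \textbf{221} (1976), 59--95.

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

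\bibitem{HM} K. E. Hare and P. Mohanty, \emph{Distinctness of spaces of Lorentz--Zygmund multipliers}, Studia Math. \textbf{169} (2005), 143--161.

\bibitem{HS} K. E. Hare and E. Sato, \emph{Spaces of Lorentz multipliers}, Canad. J. Math. \textbf{53} (2001), 565--591.

\bibitem{JT} M. Jodeit and A. Torchinsky, \emph{Inequalities for Fourier transforms}, Studia Math. \textbf{37} (1971), 245--276.

\bibitem{KRS} R. Kerman, R. Rawat and R. K. Singh, \emph{The Fourier transform on rearrangement-invariant spaces}, arXiv:2303.07315.

\bibitem{Pa} B. J. Park, \emph{Fourier multipliers on a vector-valued function space}, Constr. Approx. \textbf{55} (2022), 705--741.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. \textbf{61} (2008), 1025--1045.

\bibitem{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

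\bibitem{Se} A. Seeger, \emph{Remarks on singular convolution operators}, Studia Math. \textbf{97} (1990), 91--114.

\bibitem{Sh} A. M. Shteinberg, \emph{Translation-invariant operators in Lorentz spaces}, Funct. Anal. Appl. \textbf{20} (1986), 166--168.

\bibitem{Sp} G. Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. \textbf{62} (1978), 229--271.

\bibitem{Za} M. Zafran, \emph{Multiplier transformations of weak type}, Ann. of Math. \textbf{101} (1975), 34--44.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
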